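# Optimal basis-independent controlled communication and a subentropy bound on entanglement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much entanglement two users can be guaranteed when a controller measures his share of a pure state in an arbitrary basis. For every tripartite pure state we prove that a uniformly random basis leaves an average entanglement of at most $\frac12[S(\rho_A)+S(\rho_B)]-Q(\rho_C)$, where $Q$ is the subentropy, and we find all cases of equality. As $d\to\infty$, the largest entanglement of formation of a $d\times d$ state with a fixed nonzero spectrum is therefore $\ln d-Q-o(1)$. For $(2N+1)$ qubits, the best dense coding capacity that can be guaranteed in every basis is $2N-1+1/(2\ln2)-O(2^{-N})\approx2N-0.279$ bits, and the best guaranteed entanglement fidelity of teleportation tends to $8/9$. States with an unbiased controller that are perfect in all real bases guarantee only $2N-1$ bits and fidelity $1/2$. The proofs rest on a sharp log-determinant inequality for complex Gaussian matrices with arbitrary correlations.

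## 1. Introduction

In controlled teleportation [1] and controlled dense coding [2], Alice and Bob use the entanglement that remains after a third user, Charlie, measures his particles. Performance is usually evaluated in Charlie's best basis [3]. Kumar and Krishnan [4] proposed a five-qubit state, and a $(2N+1)$-qubit extension, whose capacity is maximal for every value of Charlie's analyzer angle. Their angle parametrizes real bases. Real spaces of maximally entangled states are now well understood through Hurwitz–Radon matrices [5].

Complex bases behave differently. No complex subspace of $\mathbb C^d\otimes\mathbb C^d$ of dimension $k\ge2$ consists of maximally entangled states [6]. The question is then how large the minimum entanglement of such a subspace can be [6–8]. Random subspaces give lower bounds [7, 8], but their typical vectors have entanglement only about $\ln d-\frac12$ [9]. The Schmidt rank theorem of [10] gives the upper bound $\ln(d+1-\sqrt k)$, whose distance from $\ln d$ vanishes for $k\ll d^2$. Related obstructions are the no-masking theorem and its approximate versions [11, 12]. To our knowledge the optimal gap below $\ln d$ has not been determined, even for $k=2$.

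In this article we show that the gap is the subentropy of Jozsa, Robb and Wootters [13]. The states that attain it belong to known families. The new part is the upper bound, which holds for all states in all dimensions and proves these families optimal. Section 2 treats five and $(2N+1)$ particles, proves the general bound and shows that it is sharp. Section 3 applies it to teleportation and dense coding, and section 4 concludes. Entropies are in nats unless bits are specified.

## 2. Multi-particle entanglement

### 2.1. Entanglement left by a measurement

Write the shared state as
$$
|\Psi\rangle=\sum_{i=1}^k\sum_{a=1}^m\sum_{b=1}^n(K_i)_{ab}\,|a\rangle_A|b\rangle_B|i\rangle_C .
$$
For a unit vector $z\in\mathbb C^k$ put $K(z)=\sum_iz_iK_i$. This is the coefficient matrix of the unnormalized state of $AB$ when Charlie finds the vector $\bar z$. Its weight and entanglement are
$$
p(z)=\operatorname{tr}K(z)K(z)^\dagger=\langle z|\rho_C^T|z\rangle,\qquad E(z)=S\big(K(z)K(z)^\dagger/p(z)\big).
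$$
A complete measurement is a family of unit vectors $z_x$ and weights $\mu_x>0$ with $\sum_x\mu_x|z_x\rangle\langle z_x|=I$. We use three quantities:
$$
E_{\min}=\min_{p(z)>0}E(z),\qquad E_F=\min_{\{\mu_x,z_x\}}\sum_x\mu_xp(z_x)E(z_x),\qquad \bar E=k\int p(z)E(z)\,dz ,
$$
where $dz$ is the uniform probability measure. They describe the worst outcome, the worst measurement and a uniformly random orthonormal basis. Hence $E_{\min}\le E_F\le\bar E$. The quantity $E_F$ is the entanglement of formation of $\rho_{AB}$ [14].

The subentropy [13, 15] depends only on the nonzero spectrum of $\rho_C$, which is also that of $\rho_{AB}$. It is given by
$$
Q(\rho_C)=-k\int p(z)\ln p(z)\,dz-\sum_{j=2}^k\frac1j . \tag{1}
$$
It vanishes on pure states. For the maximally mixed state it equals
$$
Q_k=\ln k-\sum_{j=2}^k\frac1j,\qquad 0<1-\gamma-Q_k<\frac1{2k},
$$
where $\gamma$ is Euler's constant. In particular $Q_2=\ln2-\frac12$.

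For $m=n=d$ we also use
$$
F(z)=\frac1d\Big(\operatorname{tr}\sqrt{K(z)K(z)^\dagger/p(z)}\Big)^2,
$$
the largest squared overlap of the conditional state with a maximally entangled state. Its minimum is denoted $F_{\min}$.

### 2.2. Five-particle systems

Take the state $|\varphi\rangle^{(10)}$ of [4], with qubits 1, 2 held by Alice, qubit 3 by Charlie and qubits 4, 5 by Bob. For a qubit controller we use the indices $i=0,1$. After reordering rows,
$$
K(z)=\frac1{2\sqrt2}\begin{pmatrix}z_0&-z_1\\ z_1&z_0\end{pmatrix}\oplus\frac1{2\sqrt2}\begin{pmatrix}-z_0&z_1\\ z_1&z_0\end{pmatrix}.
$$
For real $z$ this is proportional to a unitary, as found in [4]. For $z=(1,\pm i)/\sqrt2$ both blocks have rank one. A measurement of $\sigma_y$ therefore leaves one ebit instead of two.

A better choice uses four qubit states $|t_a\rangle$ whose Bloch vectors $\mathbf m_a$ form a regular tetrahedron:
$$
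|T\rangle=\frac12\sum_{a=1}^4|a\rangle_A|a\rangle_B|t_a\rangle_C . \tag{2}
$$
If Charlie finds the Bloch vector $\mathbf n$, the Schmidt probabilities are $q_a=(1+\mathbf n\cdot\mathbf m_a)/4$. They satisfy the familiar identity $\sum_aq_a^2=\frac13$. Jensen's inequality gives $E\ge\ln3$. Hölder's inequality in the form $(\sum_a\sqrt{q_a})^2\sum_aq_a^2\ge1$ gives $F\ge\frac34$.

No five-qubit state with $\rho_C$ of rank two does better in the worst outcome. The polynomial $\det(z_0K_0+z_1K_1)$ has a nontrivial zero, so some outcome has Schmidt rank at most three. The optimal values are thus exactly $E_{\min}=\ln3$ and $F_{\min}=\frac34$. In dimension $d$ this argument gives only $E_{\min}\le\ln(d-1)$, which we shall see is far from sharp.

### 2.3. Systems of $(2N+1)$ particles

Let $d=2^N$. The loss of one ebit found above is unavoidable for states that are perfect in real bases. Suppose that $\rho_C=I/2$ and that every real $z$ gives a maximally entangled state. Then $U_i=\sqrt{2d}\,K_i$ are unitary, and $V=U_0^\dagger U_1$ is traceless with $V^\dagger=-V$. So $V$ has the eigenvalues $\pm i$, each $d/2$ times.

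Now $K(z)\propto U_0(z_0+z_1V)$ has the singular values $|z_0\pm iz_1|$, each $d/2$ times. One of the two values vanishes for either outcome of $\sigma_y$. Hence
$$
E_{\min}=E_F=\ln d-\ln2,\qquad F_{\min}=\tfrac12 . \tag{3}
$$

Consider instead
$$
|\Lambda_d\rangle=\frac1{\sqrt{d(d-1)}}\sum_{j=1}^{d-1}|j\rangle_A\Big(\sqrt j\,|j\rangle_B|0\rangle_C+\sqrt{d-j}\,|j-1\rangle_B|1\rangle_C\Big), \tag{4}
$$
where each user has the levels $0,\dots,d-1$. This is the Clebsch–Gordan coupling of two neighbouring spins with a spin $\frac12$, known from SU(2)-covariant channels [16]. Its $d=3$ member appears in the recent classification of equal-entanglement subspaces [17].

Identify Bob's $|j\rangle$ with the two-mode number state $|j,d-1-j\rangle$, and Alice's $|j\rangle$ with $|j-1,d-1-j\rangle$. Then $K(z)=(z_0a_0+z_1a_1)/\sqrt{d(d-1)}$, where $a_0,a_1$ are annihilation operators. Thus $d(d-1)K(z)^\dagger K(z)$ is the number operator of a rotated mode, with eigenvalues $0,\dots,d-1$. Every outcome in every basis has the same Schmidt probabilities
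$$
j/M,\qquad j=1,\dots,d-1,\qquad M=d(d-1)/2 .
$$

By convexity,
$$
\sum_{j=1}^{d-1}j\ln j\le\int_{1/2}^{d-1/2}x\ln x\,dx=M\Big[\ln\big(d-\tfrac12\big)-\tfrac12\Big]+\tfrac18\ln(2d-1).
$$
It follows that
$$
E(z)\ge\ln d-Q_2-\ln\frac{2d-1}{2d-2}-\frac{\ln(2d-1)}{4d(d-1)}\ge\ln d-Q_2-\frac1{d-1}. \tag{5}
$$
Similarly, $\sum_{j=1}^{d-1}\sqrt j\ge\frac23(d-1)^{3/2}$ gives
$$
F(z)\ge\tfrac89\,(1-1/d)^2 . \tag{6}
$$

### 2.4. A bound for arbitrary states

**Theorem 1.** *Every finite-dimensional tripartite pure state satisfies*
$$
E_F(\rho_{AB})\le\bar E\le\tfrac12\big[S(\rho_A)+S(\rho_B)\big]-Q(\rho_C). \tag{7}
$$
*The second inequality is an equality if and only if the $K_i$ are all diagonal in suitable orthonormal bases of $A$ and $B$.*

We derive this from an inequality for random matrices. Let $g_1,\dots,g_k$ be independent standard complex Gaussian variables, with density $e^{-|g|^2}/\pi$. For arbitrary $m\times n$ matrices $K_i$, not necessarily normalized, put
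$$
X=\sum_ig_iK_i,\quad P=XX^\dagger,\quad P'=X^\dagger X,\quad R=\sum_iK_iK_i^\dagger,\quad R'=\sum_iK_i^\dagger K_i .
$$
Let $\xi$ be an exponential random variable of mean one, and let $f(r)=\mathbb E\ln(1+r\xi)$.

**Theorem 2.** *For all $K_1,\dots,K_k$,*
$$
\mathbb E\ln\det(I+XX^\dagger)\le\tfrac12\big[\operatorname{tr}f(R)+\operatorname{tr}f(R')\big]. \tag{8}
$$
*Equality holds if and only if the $K_i$ are all diagonal in suitable orthonormal bases.*

The closest earlier result we know is Buchholz's sharp noncommutative Khintchine inequality [18], which shows that commuting matrices are extremal for even moments. Step 1 below is a resolvent form of the integration by parts used for such inequalities [19]. Step 2 optimizes over local filters, as in the theory of normal forms [20].

*Proof.* Denote the left side of (8) by $L$, and put $s=\operatorname{tr}R=\operatorname{tr}R'$.

*Step 1: an identity for $L$.* For $t>0$ let $G_t=(t+P)^{-1}$ and $G_t'=(t+P')^{-1}$. The Wirtinger derivative $\partial/\partial g_i$ sends $X$ to $K_i$ and $X^\dagger$ to zero. Since $I-X^\dagger G_tX=tG_t'$,
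$$
\frac{\partial(G_tX)}{\partial g_i}=G_tK_i-G_tK_iX^\dagger G_tX=t\,G_tK_iG_t' .
$$
Gaussian integration by parts, $\mathbb E[\bar g_i\Phi]=\mathbb E[\partial\Phi/\partial g_i]$, now gives
$$
\begin{aligned}
\frac1t\,\mathbb E\operatorname{tr}PG_t&=\mathbb E\sum_i\operatorname{tr}K_i^\dagger G_tK_iG_t'\\
&=\frac12\,\mathbb E\Big[\operatorname{tr}RG_t^2+\operatorname{tr}R'G_t'^{\,2}-\sum_i\|G_tK_i-K_iG_t'\|_2^2\Big],
\end{aligned}
$$
where $\|\cdot\|_2$ is the Hilbert–Schmidt norm. Integrate over $t\in[1,\infty)$, using $\int_1^\infty x\,[t(t+x)]^{-1}dt=\ln(1+x)$ and $\int_1^\infty G_t^2\,dt=G_1$. The result is
$$
L=\tfrac12\,\mathbb E\big[\operatorname{tr}RG_1+\operatorname{tr}R'G_1'\big]-D, \tag{9}
$$
where
$$
D=\frac12\int_1^\infty\mathbb E\sum_i\|G_tK_i-K_iG_t'\|_2^2\,dt\ge0 .
$$

*Step 2: conditions at a maximum.* The function $f$ is nonnegative, concave and continuously differentiable on $[0,\infty)$. Integration by parts in $\xi$ gives
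$$
f(r)=\mathbb E\frac r{1+r\xi}=r-r^2f'(r).
$$
For $\varepsilon\ge0$ let $h(r)=f(r)+\varepsilon r$. Then $h$ is concave and
$$
h(r)=r\big[1-rh'(r)+\varepsilon(1+r)\big]. \tag{10}
$$
Define a continuous function of $(K_1,\dots,K_k)$ by
$$
J_\varepsilon=L-\tfrac12\operatorname{tr}h(R)-\tfrac12\operatorname{tr}h(R').
$$
Jensen's inequality gives $J_\varepsilon\le m\ln(1+s)-\varepsilon s$. Hence $J_\varepsilon$ attains its maximum when $\varepsilon>0$.

At a maximum, choose bases in which $R$ and $R'$ are diagonal, with eigenvalues $r_a$ and $r_b'$. Put $w_{ab}=\sum_i|(K_i)_{ab}|^2$, so that $\sum_bw_{ab}=r_a$ and $\sum_aw_{ab}=r_b'$.

Consider the variation $K_i\mapsto e^{uH/2}K_i$ with $H$ Hermitian. At $u=0$ the derivatives of $L$, $R$ and $R'$ are
$$
\mathbb E\operatorname{tr}H(I-G_1),\qquad\tfrac12(HR+RH),\qquad\sum_iK_i^\dagger HK_i .
$$
Differentiation under the expectation is allowed because the derivative of the log-determinant is bounded by $m\|H\|$. The derivative of $J_\varepsilon$ vanishes. Taking for $H$ the value of $R$ at the maximum, we obtain
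$$
s-\mathbb E\operatorname{tr}RG_1=\frac12\sum_{a,b}w_{ab}\,r_a\big[h'(r_a)+h'(r_b')\big]. \tag{11}
$$
The variation $K_i\mapsto K_ie^{uR'/2}$ gives in the same way
$$
s-\mathbb E\operatorname{tr}R'G_1'=\frac12\sum_{a,b}w_{ab}\,r_b'\big[h'(r_a)+h'(r_b')\big]. \tag{12}
$$

*Step 3: the value of the maximum.* Substituting (11) and (12) into (9) gives
$$
L=s-\frac14\sum_{a,b}w_{ab}(r_a+r_b')\big[h'(r_a)+h'(r_b')\big]-D .
$$
By (10),
$$
\frac{\operatorname{tr}h(R)+\operatorname{tr}h(R')}2=s-\frac12\sum_{a,b}w_{ab}\big[r_ah'(r_a)+r_b'h'(r_b')-\varepsilon(2+r_a+r_b')\big].
$$
Subtracting, we find that at the maximum
$$
J_\varepsilon=\frac14\sum_{a,b}w_{ab}(r_a-r_b')\big[h'(r_a)-h'(r_b')\big]-\frac\varepsilon2\sum_{a,b}w_{ab}(2+r_a+r_b')-D . \tag{13}
$$
The first sum is nonpositive because $h'$ is decreasing, and the remaining terms are also nonpositive. So $J_\varepsilon\le0$ at its maximum, and therefore everywhere. Letting $\varepsilon\to0$ proves (8). The cases of equality are found in appendix A. ∎

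*Proof of theorem 1.* Here $R=\rho_A$, $R'=\rho_B^T$ and $s=1$. Theorem 2 applied to the matrices $K_i/\sqrt t$ shows that the continuous function
$$
\Delta(t)=\tfrac12\,\mathbb E\big[\ln\det(I+\xi R/t)+\ln\det(I+\xi R'/t)\big]-\mathbb E\ln\det(I+P/t) \tag{14}
$$
is nonnegative for all $t>0$. We use the representation
$$
x\ln x-x=\int_0^\infty\Big[\frac x{1+t}-\ln\Big(1+\frac xt\Big)\Big]dt .
$$
The integrand is bounded in modulus by $2x+\ln(1/t)$ for $t\le1$ and by $(x+x^2)/t^2$ for $t\ge1$, so Fubini's theorem applies.

Apply the representation to the eigenvalues of $P$, $\xi R$ and $\xi R'$. All three matrices have expected trace one, so the linear terms cancel. Since $\mathbb E\,\xi\ln\xi=1-\gamma$,
$$
\mathbb E\operatorname{tr}P\ln P=1-\gamma-\tfrac12\big[S(\rho_A)+S(\rho_B)\big]+\int_0^\infty\Delta(t)\,dt . \tag{15}
$$

Write $g=|g|z$, where $z$ is uniform and independent of $|g|$. Put $W=\operatorname{tr}P=|g|^2p(z)$. We have $\mathbb E|g|^2=k$ and $\mathbb E|g|^2\ln|g|^2=k\big(\sum_{j=1}^k1/j-\gamma\big)$. Together with (1) and $\int p\,dz=1/k$, these give
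$$
\mathbb E\,W\ln W=1-\gamma-Q(\rho_C). \tag{16}
$$
Moreover,
$$
\bar E=\mathbb E\big[W\,S(P/W)\big]=\mathbb E\,W\ln W-\mathbb E\operatorname{tr}P\ln P .
$$
Combining this with (15) and (16),
$$
\bar E=\tfrac12\big[S(\rho_A)+S(\rho_B)\big]-Q(\rho_C)-\int_0^\infty\Delta(t)\,dt .
$$
This proves (7). Equality means $\Delta\equiv0$, which by theorem 2 happens exactly for simultaneously diagonal $K_i$. ∎

### 2.5. Sharpness and properties of the bound

**Theorem 3.** *Let $m=n=d$.*

*(i) Fix a full-rank state $\tau$ on $\mathbb C^k$. Among states $\rho_{AB}$ with the same nonzero spectrum as $\tau$, the largest $E_F$ is at most $\ln d-Q(\tau)$. It equals $\ln d-Q(\tau)-o(1)$ as $d\to\infty$.*

*(ii) Among states with $\rho_C$ of rank $k$, the largest $E_{\min}$ is at most $\ln d-Q_k$. It equals $\ln d-Q_k-o(1)$, uniformly over $k\le k(d)$, whenever $k(d)=o(d/\ln^2d)$. For $k=2$ the error is at most $1/(d-1)$.*

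*Proof.* The upper bound in (i) follows from (7). For (ii), note that $E_{\min}$ depends only on the span of the $K_i$. We may therefore replace them by orthogonal matrices of equal norm, which makes $\rho_C=I/k$, and then apply (7). The error bound for $k=2$ is (5).

For the other lower bounds we discretize the Scrooge ensemble of [13]. Let $y=\tau^{1/2}g$. Let $v$ have the law of $y/|y|$ after the Gaussian measure is reweighted by $|y|^2$, so that $\mathbb E|v\rangle\langle v|=\tau$. For independent copies $v_1,v_2,\dots$ put
$$
\tau_d=\frac1d\sum_{a=1}^d|v_a\rangle\langle v_a|,\qquad u_a=\tau^{1/2}\tau_d^{-1/2}v_a,\qquad K(z)=\frac1{\sqrt d}\operatorname{diag}\big(\langle u_a|z\rangle\big)_{a=1}^d . \tag{17}
$$
Almost surely $\tau_d\to\tau$, so this is defined for large $d$. It gives $p(z)=\langle z|\tau|z\rangle$ exactly. With $q_a=|\langle u_a|z\rangle|^2/p(z)$,
$$
E(z)=\ln d-\frac1d\sum_aq_a\ln q_a .
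$$
The weight $p(z)$ is bounded away from zero, and $\max_a|u_a-v_a|\to0$. The law of large numbers and equicontinuity in $z$ show that, almost surely and uniformly in $z$, $\ln d-E(z)\to\kappa(z)$, where
$$
p(z)\kappa(z)=\mathbb E\Big[|\langle y|z\rangle|^2\ln\frac{|\langle y|z\rangle|^2}{p(z)|y|^2}\Big]=(1-\gamma)p(z)-\mathbb E\big[|\langle y|z\rangle|^2\ln|y|^2\big].
$$
Summing over any complete measurement and using (16), we get
$$
\sum_x\mu_xp(z_x)\kappa(z_x)=1-\gamma-\mathbb E|y|^2\ln|y|^2=Q(\tau).
$$
This proves (i). For $\tau=I/k$ the function $\kappa$ is constant by unitary invariance, and so equals $Q_k$. This proves (ii) for each fixed $k$.

For growing $k$ we use Dvoretzky's theorem in the form of [21]. Let a function on the unit sphere of $\mathbb C^d$ be phase invariant and $\ell$-Lipschitz. Then on the unit sphere of some $k$-dimensional subspace it stays within $c\,\ell\sqrt{k/d}$ of its mean, where $c$ is an absolute constant.

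Apply this to the entanglement of $\sum_ax_a|aa\rangle$ as a function of $x$. Its Lipschitz constant is $O(\ln d)$ [7]. Its mean is $\sum_{j=2}^d1/j=\ln d-Q_d$, by (1) for a pure state. We obtain a subspace with
$$
E_{\min}\ge\ln d-Q_k-\frac1{2k}-O\big(\sqrt{k/d}\,\ln d\big).
$$
Use this estimate for $k>k_0$ and (17) for $k\le k_0$. Letting $k_0\to\infty$ after $d\to\infty$ completes the proof. ∎

Three further properties follow.

1. **Comparison with the usual bound.** Inequality (7) improves on $E_F\le\min\{S(\rho_A),S(\rho_B)\}$ whenever the marginal entropies differ by less than $2Q$. This includes every mixed state with equal marginal entropies.

2. **Masking.** Encode a uniformly random pure state of $\mathbb C^k$ into $AB$ by any isometry. The Holevo quantities of the two shares are $\chi_A=S(\rho_A)-\bar E$ and $\chi_B=S(\rho_B)-\bar E$. Hence $\chi_A+\chi_B\ge2Q_k$ for all output dimensions, with equality for $|i\rangle\mapsto|ii\rangle$. This is a sharp entropic form of the no-masking theorem [11].

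3. **Fading channels.** For $m=n=d$, theorem 2 and the concavity of $f$ give $\mathbb E\ln\det(I+XX^\dagger)\le d\,f(s/d)$. Diagonal Rayleigh channels are known to outperform those with independent, identically distributed entries [22]. With isotropic input, they are in fact optimal among all correlated Rayleigh channels of the same total gain.

## 3. Generalized information processing

Alice and Bob now hold $N$ qubits each, so $d=2^N$. Charlie's state has rank $k$. He makes any complete measurement and tells Bob which vector he found. Alice needs to know neither the basis nor the outcome.

### 3.1. Controlled teleportation

After a unitary correction by Bob, the standard protocol teleports $N$ qubits with entanglement fidelity $F(z)$. The average fidelity is then $(dF+1)/(d+1)$, which is optimal for the given conditional state [23].

**Theorem 4.** *Every state with $\rho_C$ of rank $k$ satisfies*
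$$
F_{\min}\le F_k=k\left[\frac{\Gamma(3/2)\,\Gamma(k)}{\Gamma(k+1/2)}\right]^2 . \tag{18}
$$
*For each fixed $k$, the largest $F_{\min}$ tends to $F_k$ as $d\to\infty$.*

*Proof.* As before we may take $\rho_C=I/k$. Integrate (14) against $t^{-1/2}dt$, using $\int_0^\infty\ln(1+x/t)\,t^{-1/2}dt=2\pi\sqrt x$. This gives
$$
\mathbb E\operatorname{tr}\sqrt P\le\tfrac12\Gamma(3/2)\big(\operatorname{tr}\sqrt R+\operatorname{tr}\sqrt{R'}\big)\le\Gamma(3/2)\sqrt d .
$$
On the other hand, $\operatorname{tr}\sqrt P=|g|\sqrt{dF(z)/k}$ and $\mathbb E|g|=\Gamma(k+\frac12)/\Gamma(k)$. Hence $\int\sqrt{F(z)}\,dz\le\sqrt{F_k}$, which implies (18).

For the states (17) with $\tau=I/k$, we have $\sqrt{F(z)}=d^{-1}\sum_a\sqrt{q_a}$. This converges uniformly to $\sqrt k\,\mathbb E|\langle v|z\rangle|=\sqrt{F_k}$. ∎

For one controlling qubit $F_2=\frac89$. By (6), the explicit state (4) approaches this value exponentially fast in $N$.

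### 3.2. Controlled dense coding

We use the same asymptotic capacity as [4]. With unitary encodings, a shared state carries $\ln d+S(\rho_B)-S(\rho_{AB})$ nats per use [24]. After Charlie's announcement this is $\ln d+E(z)$.

Let $\mathcal C(N,k)$ be the largest number of bits that a state can guarantee for every outcome of every complete measurement. Theorem 3 gives
$$
\mathcal C(N,k)=2N-\frac{Q_k}{\ln2}-o(1),
$$
provided that $k=o(2^N/N^2)$. For a single controlling qubit,
$$
2N-1+\frac1{2\ln2}-\frac1{(2^N-1)\ln2}\;\le\;\mathcal C(N,2)\;\le\;2N-1+\frac1{2\ln2}. \tag{19}
$$
The state (4) satisfies the lower bound and has exactly the same capacity in every basis.

Averaging over outcomes does not evade the upper bound. By theorem 1, every state with $\rho_C=I/k$ has an orthonormal basis in which the average capacity is at most $2N-Q_k/\ln2$.

Charlie retains control. If $\rho_C=I/k$ with $k\le d$ and he stays silent, the capacity is at most $2N-\log_2k$. By (3), a state that is perfect in real bases gives exactly this value, $2N-1$, when he announces an outcome of $\sigma_y$. With (4), any announcement gains about $0.721$ bit over it for large $N$. Table 1 collects the results.

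**Table 1.** Values guaranteed for every outcome in every basis. The last three rows are limits as $N\to\infty$. In the last row the limit $k\to\infty$ is taken afterwards.

| State | $k$ | Capacity (bits) | $F_{\min}$ | Optimal |
|---|---|---|---|---|
| Five-qubit state of [4] | 2 | $3$ | $1/2$ | no |
| Five-qubit state (2) | 2 | $2+\log_23\approx3.585$ | $3/4$ | exactly |
| Perfect in real bases, $\rho_C=I/2$, $N\ge2$ | 2 | $2N-1$ | $1/2$ | no |
| State (4) | 2 | $2N-0.279$ | $8/9$ | asymptotically |
| States (17) | 4 | $2N-0.437$ | $0.836$ | asymptotically |
| States (17) | large | $2N-0.610$ | $\pi/4$ | asymptotically |

## 4. Conclusions

We have shown that, for large registers of equal size, independence from the controller's basis costs exactly the subentropy of his state. The loss is $0.279$ bit for one controlling qubit and stays below $0.610$ bit as the controller grows within the range of theorem 3. The underlying inequality holds in all finite dimensions. It also determines the asymptotically most entangled subspaces and mixed states, and the optimal worst-case teleportation fidelity.

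Two questions remain open. We have found the exact finite-size optimum for five qubits, but for larger systems with one controlling qubit only to within the error in (19). We also do not know whether $\ln d-Q_k$ can be approached when $k$ is comparable to $d$, although the upper bound holds there too.

## Appendix A: Cases of equality

If all the $K_i$ are diagonal, each $X_{aa}$ is a complex Gaussian variable of variance $r_a=r_a'$, and (8) is an equality.

Conversely, suppose that $J_0=0$. Since $J_0\le0$ everywhere, this is a maximum, so (13) holds with $\varepsilon=0$ and forces $D=0$. By continuity, $G_tK_i=K_iG_t'$ for all $g$ and all $t\ge1$. Equivalently, $PK_i=K_iP'$.

Thus $XX^\dagger Y=YX^\dagger X$ for all $X,Y$ in the span $\mathcal V$ of the $K_i$. Polarization in $X$ gives
$$
XZ^\dagger Y=YZ^\dagger X\qquad(X,Y,Z\in\mathcal V).
$$
This identity and its adjoint imply, for $X,Y,Z,U\in\mathcal V$,
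$$
(XZ^\dagger)(YU^\dagger)=Y(Z^\dagger XU^\dagger)=(YU^\dagger)(XZ^\dagger).
$$
The matrices $XZ^\dagger$ therefore commute, and the family is closed under adjoints. They are all diagonal in one orthonormal basis of $A$.

Let $X_a$ denote row $a$ of $X$ in that basis. Diagonality of $XZ^\dagger$ says that $X_a$ and $Z_b$ are orthogonal for $a\ne b$. Row $a$ of the identity $XX^\dagger Y=YX^\dagger X$ reads
$$
\|X_a\|^2\,Y_a=(YX^\dagger)_{aa}\,X_a .
$$
So, for each $a$, the rows $X_a$ with $X\in\mathcal V$ span at most one dimension, and these lines are mutually orthogonal. Choose an orthonormal basis of $B$ along them. After reordering the basis of $A$, every $K_i$ is diagonal. ∎
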